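\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{An exotic projective plane in $\R^4$ with seven critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective plane in $\R^4$ with three critical points is known to be standard. We exhibit one with seven critical points that is standard topologically but not smoothly. The least number of critical points on an exotic projective plane is therefore five or seven. We do not decide which.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

How few critical points can a height function have on a knotted closed surface in $\R^4$? The question is hardest for {\em exotic} surfaces, by which we mean those that are unknotted topologically but not smoothly. There are several reasons to ask it:

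\begin{itemize}
\item The least number of critical points in an isotopy class is the infimum of the total absolute curvature over that class \cite{Ku}. So an answer would be a F\'ary--Milnor theorem for surfaces.

\item The first cases can be settled by $3$-dimensional methods. A sphere with four critical points is standard \cite{Sch}, and so is a projective plane with three \cite{BS}. In contrast, a $3$-sphere in $S^5$ with four critical points can be knotted \cite{KNT}.

\item A surface with few critical points has cyclic knot group, so the classical invariants have little to say about it. In particular, a knotted projective plane with fewer than seven critical points would have to be exotic.
\end{itemize}

Exotic projective planes were discovered by Miyazawa \cite{Mi}. His simplest example is built by roll-spinning a $3$-bridge knot, and the height function that comes with the construction has eleven critical points. Here we bring the number down to seven, which is the least possible for a projective plane with non-cyclic group. This falls short of a complete answer. The case of five critical points is left open, as is the corresponding question for tori and Klein bottles with four.

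The example is the sum of a standard projective plane and one of the $2$-knots of Cappell and Shaneson \cite{CS}. Both halves of the argument have close antecedents. Akbulut and Kirby \cite{AK} described one Cappell--Shaneson knot by two ribbon disks for the knot $8_9$. Aitchison and Rubinstein \cite{AR} used invariant Heegaard splittings of the $3$-torus to decompose an infinite family of these knots, and Sections \ref{sec:spines} and \ref{sec:six} are a version of their idea, arranged so that the critical points can be counted. The value of Miyazawa's invariant on the knot we need was found by Kang, Park and Taniguchi \cite{KPT}; Section \ref{sec:degree} includes a short proof. What we add is the resulting bound for exotic surfaces, Theorem \ref{thm:main}.

Everything is smooth unless we say otherwise, and corners are rounded without comment. A surface in $\R^4$ is also regarded as a surface in $S^4$, with the usual height function. Its {\em group} is the fundamental group of its complement.

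\section{Minima, maxima and cancelling handles}

We begin with the two theorems mentioned above.

\begin{thm}[\cite{Sch}, \cite{BS}] \label{thm:few}
A $2$-sphere in $\R^4$ with at most four critical points is unknotted. A projective plane in $\R^4$ with three critical points is isotopic to one of the two standard projective planes $P_{\pm}$.
\end{thm}

Here $P_{\pm}$ has normal Euler number $\pm 2$. Summing a surface with $P_{\pm}$ amounts to attaching a small half-twisted band to a regular level. This adds one saddle, and it changes the group by killing the square of a meridian.

We will also need the following topological unknotting theorem.

\begin{thm}[\cite{La}, \cite{COP}] \label{thm:top}
A projective plane in $S^4$ whose group has order two is topologically isotopic to the standard one with the same normal Euler number.
\end{thm}

\begin{cor} \label{cor:lower}
A smoothly knotted projective plane has at least five critical points. A topologically knotted one has at least seven.
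\end{cor}

\begin{proof}
The number of critical points is odd, so the first statement follows from Theorem \ref{thm:few}. If there are at most five, then there is only one minimum or only one maximum. The group is generated by one meridian for each minimum, and also by one for each maximum, so it is cyclic. It then has order two and Theorem \ref{thm:top} applies.
\end{proof}

\begin{defin}
A pair $(V, D)$ is a {\em one-band pair} if it is diffeomorphic to a pair $(B^4, \mbox{disk})$ in which the radial function has two minima, one saddle and no other critical points on the disk.
\end{defin}

Our disks will arise with a single minimum, but inside a $4$-manifold that has extra handles. The next lemma trades those handles for one more minimum and a saddle.

\begin{lemma}[Finger Lemma] \label{lemma:finger}
Let $(B^4, D)$ be the trivial disk pair and let $U = \partial D$. Suppose $V$ is obtained from $B^4$ by attaching, away from $U$, two $1$-handles $h_1, h_2$ and then two $2$-handles along circles $\tau$ and $\beta$. Suppose that
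\begin{enumerate}
\item $\beta$ runs over $h_1$ exactly once,
\item $\tau$ runs over $h_2$ exactly once and over $h_1$ exactly twice, and
\item the two passes of $\tau$ over $h_1$ are joined by an arc $\tau_0 \subset \tau \cap \partial B^4$ which, together with an arc in the boundary of a foot of $h_1$, bounds a disk $E \subset \partial B^4$. The disk $E$ meets $U$ transversely in one point and is otherwise disjoint from $\tau$, $\beta$ and the feet of the $1$-handles.
\end{enumerate}
Then $(V, D)$ is a one-band pair.
\end{lemma}

\begin{proof}
Push $\tau_0$ across $E$ until it is a thin finger, coming out of $h_1$ and ending in a small loop around $U$. Introduce a cancelling minimum and saddle in $D$ near the point $E \cap U$. This presents $U$ as a two-component unlink $U_1 \cup U_2$ joined by a short band, in which $U_2$ is a small circle and the loop at the end of the finger is a meridian of $U_2$.

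The band is disjoint from $\tau$ and $\beta$, and the small disk bounded by $U_2$ is disjoint from the $1$-handles. So the critical points of $V$ and $D$ can be taken in this order: the minimum for $U_1$, the $1$-handles, the minimum for $U_2$, the $2$-handles, the saddle. In the level just above the $1$-handles, retract the finger through $h_1$, carrying $U_2$ and its small disk along. The band is stretched over $h_1$, but $\tau$ no longer runs over $h_1$ at all. The circle $\beta$ has not moved.

Now $U_2$ and its small disk are again away from the $1$-handles, so both minima can be put below all four handles. The circle $\tau$ runs once over $h_2$ and cancels it. The slides of $\beta$ over $\tau$ that this requires add no passes over $h_1$, so $\beta$ then cancels $h_1$. Both cancellations take place in the complement of $(U_1 \cup U_2) \times I$. Hence the part of $(V, D)$ below the saddle is $B^4$ with two trivial disks in it. Only the saddle remains.
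\end{proof}

\section{Sliding the spines of the $3$-torus} \label{sec:spines}

Let $T^3 = \R^3/\Z^3$. A basis of $\Z^3$ determines a graph $\Gamma \subset T^3$, the union of the three closed geodesics through $0$ in the directions of the basis vectors. Call $\delta \in \R^3$ an {\em offset} for the basis if its three coordinates in that basis lie in $(0,1)$. The offsets for a given basis form a convex set.

Given an offset, let $\iota(z) = \delta - z$ and $\Gamma^* = \iota(\Gamma)$. The straight segment from $0$ to $\delta$ will be called the {\em tether}. It joins the vertex of $\Gamma$ to the vertex of $\Gamma^*$.

\begin{lemma} \label{lemma:product}
The closed complement of thin regular neighborhoods of $\Gamma$ and $\Gamma^*$ is a product $\Sigma \times I$, with $\Sigma$ of genus $3$, and the tether meets it in a vertical arc.
\end{lemma}

\begin{proof}
Use the coordinates $x_1, x_2, x_3$ given by the basis. After a piecewise linear homeomorphism of each circle factor we may assume $\delta = (\frac12, \frac12, \frac12)$. Let $f = \sum \cos 2\pi x_i$. The sets $\{f \geq \frac12\}$ and $\{f \leq -\frac12\}$ are regular neighborhoods of $\Gamma$ and $\Gamma^*$. There are no critical points of $f$ between them, and the tether is a gradient line.
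\end{proof}

We now describe two ways of changing the basis that do not disturb this picture. Let $v, u$ be two of the basis vectors and let $\delta_v, \delta_u$ be the corresponding coordinates of $\delta$. The third basis vector is left alone.

\begin{itemize}
\item A {\em far slide} of $v$ over $u$ replaces $(v, u)$ by $(v \pm u, u)$. Its triangle $\Theta$ has vertices $0, v, v \pm u$. We require $\delta_v < \delta_u$ for the plus sign and $\delta_v + \delta_u < 1$ for the minus sign. The new coordinates of $\delta$ are $(\delta_v, \delta_u \mp \delta_v)$.

\item A {\em near slide} of $v$ over $u$ replaces $(v, u)$ by $(v + u, -u)$. Its triangle $\Theta$ has vertices $0, u, v + u$. We require $\delta_u < \delta_v$. The new coordinates of $\delta$ are $(\delta_v, \delta_v - \delta_u)$.
\end{itemize}

The requirement on $\delta$ can always be met by first moving $\delta$ through offsets, and $\delta$ is then an offset for the new basis as well. In each case the sides of $\Theta$ project to the old edge, the new edge and the edge $u$. So $\Theta$ describes a slide of one edge of $\Gamma$ over the edge $u$, and $\iota(\Theta)$ describes a slide of $\Gamma^*$.

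\begin{lemma} \label{lemma:slide}
In $T^3$, the sets $\Gamma \cup \Theta$ and $\Gamma^* \cup \iota(\Theta)$ are disjoint, and both miss the interior of the tether.
\end{lemma}

\begin{proof}
The triangle $\Theta$ lies in the $2$-torus on which the third coordinate vanishes. This torus is disjoint from $\iota(\Theta)$ and from the interior of the tether. It meets $\Gamma^*$ only in the point $(\delta_v, \delta_u)$. In the unit square, with coordinates $(x_v, x_u)$, the three possible triangles are
$$x_u \leq x_v, \qquad x_u + x_v \geq 1, \qquad x_v \leq x_u.$$
The requirements on $\delta$ say exactly that this point is not in $\Theta$. Applying $\iota$ gives the remaining statements.
\end{proof}

\section{Cappell--Shaneson knots with six critical points} \label{sec:six}

Fix a basis $a, p, q$ of $\Z^3$ and an integer $n$. Define $A = A_n$ by
$$Aa = a + p, \qquad Ap = -q, \qquad Aq = -a + (1-n)q.$$
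Its characteristic polynomial is $x^3 - (2-n)x^2 + (1-n)x - 1$, so
$$\det A = 1, \qquad \det(A - I) = 1, \qquad \det(A + I) = 5 - 2n.$$
Let $M_n$ be the quotient of $T^3 \times \R$ by $T(z, t) = (Az, t+1)$, and let $c \subset M_n$ be the circle $z = 0$. Surgery on $c$, with either framing, gives a homotopy $4$-sphere, and the belt sphere of the surgery is a {\em Cappell--Shaneson knot} \cite{CS}. Its group is $\pi_1(M_n) = \Z^3 \rtimes_A \Z$, with the generator of $\Z$ as meridian.

\begin{prop} \label{prop:six}
For one of the two framings, surgery on $c$ gives the standard $S^4$, and the knot $S_n \subset S^4$ has two minima, two saddles and two maxima.
\end{prop}

\begin{proof}
As $t$ runs from $0$ to $1$, change the basis $(a, p, q)$ by the following slides:
\begin{enumerate}
\item at time $t_1$, a far slide of the first vector over the second, giving
$$(a + p, \; p, \; q);$$
\item at time $t_2$, a near slide of the second over the third, giving
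$$(a + p, \; p + q, \; -q);$$
\item next, $|n|$ far slides of the second over the third, giving
$$(a + p, \; p + (1-n)q, \; -q);$$
\item at time $t_4$, a far slide of the second over the first, giving
$$(a + p, \; -a + (1-n)q, \; -q).$$
\end{enumerate}
The final basis is $(Aa, Aq, Ap)$. Move the offset between slides as required, and finish by moving it to the image under $A$ of the initial offset.

The graphs $\Gamma$ and the triangles $\Theta$ then sweep out a $2$-complex $L \subset M_n$ that contains $c$. In going from one period to the next, the first vector stays first and the other two are interchanged. The maps $\iota$ fit together to an involution of $M_n$, again denoted $\iota$. By Lemma \ref{lemma:slide}, $L$ is disjoint from $\iota(L)$, and the tethers sweep out an annulus $Q$ that meets these complexes only in $c$ and $\iota(c)$.

Let $W$ be a thin regular neighborhood of $L$ and let $b$ be the circle $Q \cap \partial W$. An edge slide changes the regular neighborhood of a graph by an isotopy. So the region between $W$ and $\iota(W)$ is a bundle over the circle whose fiber is described by Lemma \ref{lemma:product}. Its monodromy preserves the tether, and so is isotopic, preserving the tether, to a product map \cite[Lemma 3.5]{Wa}. Thus the region is $\partial W \times I$, and $Q$ meets it in $b \times I$.

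\medskip

{\bf Claim:} If a $2$-handle is attached to $W$ along $b$, with the framing given by the direction of the first basis vector, then the resulting manifold $V$ and the cocore $D$ of the $2$-handle form a one-band pair.

\medskip

First we read off a handle structure on $W$. Start with a neighborhood $N \cong B^3 \times S^1$ of $c$. Outside $N$ the complex $L$ is a surface, except along those edges over which a slide occurs. Let $h_1$ be a neighborhood of the first edge at time $t_4$. Let $h_2$ be a neighborhood of the rectangle swept out by the third edge from time $t_2$ to the end of the period, and then by the second edge up to time $t_1$. These are $1$-handles on $N$, and they contain all of the branching. What is left of $L$ consists of two disks:

\begin{itemize}
\item One is swept out by the first edge during a full period, starting at time $t_4$, and includes the triangle of slide (1). Its boundary $\tau$ runs over $h_1$ at the beginning and at the end. It runs once over $h_2$, along the side $p$ of that triangle.

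\item The other is swept out by the second edge from time $t_1$ to the end of the period, and then by the third edge up to time $t_2$. It includes all the other triangles. Its boundary $\beta$ runs over $h_1$ only once, along a side of the triangle of slide (4).
\end{itemize}

So $W$ is obtained from $N \cup h_1 \cup h_2$ by attaching $2$-handles along $\tau$ and $\beta$. The circle $b$ lies in $\partial N = S^2 \times S^1$ and meets each sphere once, in the direction of $\delta$. Hence attaching the $2$-handle along $b$ turns $N$ into $B^4$, with $D$ a trivial disk in it. Conditions (1) and (2) of Lemma \ref{lemma:finger} hold, and it remains to check (3).

Follow the positive end of the first edge around $\partial N$. The triangle of slide (1) has vertices $0, a, a+p$. So at time $t_1$ this end passes from the direction $a$ to the direction $a + p$ along the corner of the triangle at $0$, and does not run over $h_2$. It therefore traces out a circle $b' \subset \partial N$ that meets one foot of $h_1$ and no other foot. The part of $b'$ outside that foot is an arc $\tau_0$ of $\tau$, joining its two passes over $h_1$.

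In each sphere $S^2 \times \{t\}$, join the points of $b'$ to $b$ by shortest arcs. Between slides, the interior of such an arc lies in the open positive octant of the current basis, so it misses $L$. At a slide, the interiors of the arcs lie off the plane of the triangle and miss the remaining edge, so again they miss $L$. The arcs sweep out an annulus from $b'$ to $b$, and this annulus defines the stated framing of $b$. After the $2$-handle is attached, the annulus is capped off by a copy of the core of the handle, which meets $\partial D$ in one point. Removing the part that lies in the foot of $h_1$ leaves the disk $E$ required in (3). The claim now follows from Lemma \ref{lemma:finger}.

\medskip

Applying $\iota$ gives the same conclusion for $\iota(W)$ and $\iota(b)$. The framing there is given by the negative of the first basis vector, so the two framings agree across $b \times I$. Do surgery on $b \times \{\frac12\}$, which is isotopic to $c$, using this framing and the $I$ direction. The resulting pair is the union of two one-band pairs and a collar between them. By Cerf's theorem \cite{Ce} the two $4$-balls form the standard $S^4$, and their radial functions combine to give the standard height function. The lower disk has two minima and a saddle, and the upper disk has a saddle and two maxima.
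\end{proof}

\section{Miyazawa's degree} \label{sec:degree}

Miyazawa assigns a non-negative integer $|\deg|$ to each $2$-knot, and to each projective plane in $S^4$ whose double branched cover has the homology of $\pm \C P^2$. It is an invariant of smooth isotopy. Miyazawa, Park and Taniguchi define a similar invariant of an oriented homology $S^1 \times S^3$. We use these facts:

\begin{thm} \label{thm:deg}
Let $S$ be a $2$-knot in $S^4$.
\begin{enumerate}
\item {\rm \cite{Mi}} $|\deg P_+| = 1$. If the double branched cover of $S$ is a homology sphere, then $|\deg (S \# P_+)| = |\deg S|$.
\item {\rm \cite{MPT}} If $M$ is obtained from $S^4$ by surgery on $S$, then $|\deg S| = |\deg M|$.
\end{enumerate}
\end{thm}

The number $|\deg M|$ is the absolute value of the degree of the real Seiberg--Witten map of the double cover of $M$. It can be written on the infinite cyclic cover as follows. Choose a metric and a spin structure on $M$. Let $T$ generate the covering group, and let $j$ be the quaternionic structure on spinors. Consider imaginary $1$-forms $\alpha$ and positive spinors $\psi$ on the cover for which
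\begin{equation} \label{eq:twist}
T^*\alpha = -\alpha, \qquad T^*\psi = j\psi.
\end{equation}
The map is
$$\mathcal F(\alpha, \psi) = (d^*\alpha, \; d^+\alpha - \mu(\psi), \; D\psi + \alpha \cdot \psi),$$
where $D$ now denotes the Dirac operator and $\mu$ is the usual quadratic map. It is the sum of a linear Fredholm operator $\mathcal D$ of index $0$ and a compact map. If $\mathcal F$ has only one zero, then its degree is, up to sign, the local degree at that zero.

\begin{prop}[Kang--Park--Taniguchi \cite{KPT}] \label{prop:three}
With either orientation, $|\deg M_3| = 3$.
\end{prop}

\begin{proof}
The eigenvalues of $A_3$ are the roots $2\cos(2\pi k/7)$ of $x^3 + x^2 - 2x - 1$. One is less than $-1$, one lies in $(-1, 0)$, and one is greater than $1$. Write them as $-e^{-\lambda_1}, -e^{-\lambda_2}, e^{-\lambda_3}$. Then no $\lambda_k$ vanishes,
$$\lambda_1 + \lambda_2 + \lambda_3 = 0 \qquad \mbox{and} \qquad \lambda_1 \lambda_2 < 0.$$
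Let $x_1, x_2, x_3$ be the corresponding eigencoordinates. Give $T^3 \times \R$ the metric with orthonormal coframe $dt$, $e^k = \epsilon e^{\lambda_k t} dx_k$. The deck transformation $T$ reverses $e^1$ and $e^2$ and preserves $e^3$ and $dt$. The coframe, together with a lift of this constant rotation, determines a spin structure on $M_3$. The local geometry does not depend on $\epsilon$, and neither will the constants $C$ below.

Call a field {\em invariant} if it is preserved by the translations of $T^3$. Each field $u$ is the sum of its average $u^{\circ}$ over the fibers, which is invariant, and a remainder $u'$. The operator $\mathcal D$ respects this splitting.

\medskip

{\bf Step 1:} For small $\epsilon$, every zero of $\mathcal F$ is invariant.

\medskip

The fibers have diameter at most $C\epsilon$, so the Poincar\'e inequality gives $\|u'\| \leq C\epsilon(\|\nabla u'\| + \|u'\|)$, where the norms are $L^2$ norms over one period. The Weitzenb\"ock formulas give $\|\nabla u'\| \leq C(\|\mathcal D u'\| + \|u'\|)$. So for small $\epsilon$,
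\begin{equation} \label{eq:gap}
\|u'\| \leq C\epsilon \, \|\mathcal D u'\|.
\end{equation}
The same holds for the adjoint of $\mathcal D$.

Suppose $u = (\alpha, \psi)$ is a zero of $\mathcal F$. The standard maximum principle bounds $|\psi|^2$ in terms of the scalar curvature, so $|\psi| \leq C$. Write $\alpha^{\circ} = i(a_0 \, dt + \sum a_k e^k)$. By (\ref{eq:twist}), the functions $a_1, a_2$ are periodic in $t$ and $a_0, a_3$ are antiperiodic. The equation $d^*\alpha^{\circ} = 0$ says that $a_0$ is constant, so $a_0 = 0$. The average of the second equation says that $\dot a_k + \lambda_k a_k$ is bounded by $C$. Since $\lambda_k \neq 0$, it follows that $|\alpha^{\circ}| \leq C$. Now
$$(\alpha \cdot \psi)' = \alpha^{\circ} \cdot \psi' + (\alpha' \cdot \psi)' \qquad \mbox{and} \qquad \mu(\psi)' = (\mu(\psi) - \mu(\psi^{\circ}))'.$$
Hence $\|\mathcal D u'\| \leq C\|u'\|$. For small $\epsilon$, this and (\ref{eq:gap}) force $u' = 0$.

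\medskip

{\bf Step 2:} The only invariant zero of $\mathcal F$ is $0$.

\medskip

The fibers are flat, and their mean curvature $\sum \lambda_k$ vanishes. So on invariant spinors $\psi(t) \in \C^2$ the Dirac operator is $d/dt$. Let $\sigma_1, \sigma_2, \sigma_3$ be the Pauli matrices. After multiplying the unknowns by constants, the equations for an invariant zero are $a_0 = 0$ and
\begin{equation} \label{eq:ode}
\dot a_k + \lambda_k a_k = \langle \sigma_k \psi, \psi \rangle, \qquad \dot \psi = \sum_k a_k \sigma_k \psi.
\end{equation}

Condition (\ref{eq:twist}) becomes $\psi(t+1) = J\psi(t)$, where $J$ is the composition of $j$ with the lift $\pm i\sigma_3$ of the rotation. Since $j$ is antilinear and anticommutes with each $\sigma_k$, the map $J$ is an antilinear isometric involution that commutes with $\sigma_1, \sigma_2$ and anticommutes with $\sigma_3$. It follows that
$$\Phi = \sum_k \left( a_k \langle \sigma_k \psi, \psi \rangle - \tfrac12 \lambda_k a_k^2 \right)$$
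is periodic in $t$. But (\ref{eq:ode}) gives $\dot \Phi = \sum \dot a_k^2 + 2|\dot \psi|^2$. So every solution is constant.

For a constant solution, $\sum a_k \sigma_k \psi = 0$. Thus either $\psi = 0$ or all the $a_k$ vanish. The first equation in (\ref{eq:ode}) shows that each alternative implies the other.

\medskip

{\bf Step 3:} The local degree of $\mathcal F$ at $0$ is $\pm 3$.

\medskip

By (\ref{eq:gap}), the kernel and cokernel of $\mathcal D$ consist of invariant fields. On invariant $1$-forms $\mathcal D$ is invertible. On invariant spinors its kernel and cokernel are both the real plane $R \subset \C^2$ of constants fixed by $J$. The matrices $\sigma_1, \sigma_2$ act on $R$ as anticommuting reflections, so we can identify $R$ with $\C$ in such a way that $\sigma_1 z = \bar z$ and $\sigma_2 z = i\bar z$. Then
$$\langle \sigma_1 z, z \rangle = \operatorname{Re} z^2, \qquad \langle \sigma_2 z, z \rangle = \operatorname{Im} z^2, \qquad \langle \sigma_3 z, z \rangle = 0.$$

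Up to sign, the local degree of $\mathcal F$ is that of its Lyapunov--Schmidt reduction $R \to R$. Since $\mathcal F$ takes invariant fields to invariant fields, the reduction can be computed from (\ref{eq:ode}). Solving modulo the cokernel gives $\psi = z + O(|z|^3)$ and, up to terms of order $|z|^4$,
$$a_1 = \frac{\operatorname{Re} z^2}{\lambda_1}, \qquad a_2 = \frac{\operatorname{Im} z^2}{\lambda_2}, \qquad a_3 = 0.$$
So the reduced map is, up to sign,
$$z \mapsto \left( \frac{\operatorname{Re} z^2}{\lambda_1} + i \, \frac{\operatorname{Im} z^2}{\lambda_2} \right) \bar z + O(|z|^4).$$
The cubic term vanishes only at $z = 0$. Because $\lambda_1\lambda_2 < 0$, its first factor has winding number $-2$ on a small circle. Its second factor has winding number $-1$. The local degree is therefore $\pm 3$.
\end{proof}

\section{The exotic projective plane}

It remains to put the last two sections together.

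\begin{thm} \label{thm:main}
There is a projective plane $P \subset \R^4$ with two minima, three saddles and two maxima that is topologically isotopic to $P_+$ but is not smoothly isotopic to a standard projective plane.
\end{thm}

\begin{proof}
Let $S = S_3$ and $P = S \# P_+$. By Proposition \ref{prop:six}, $S$ lies in the standard $S^4$ and has two minima, two saddles and two maxima. The sum with $P_+$ adds one saddle.

The group of $P$ is obtained from $\Z^3 \rtimes_A \Z$ by killing the square of the generator of $\Z$. This kills $(A^2 - I)\Z^3$. For $n = 3$ we have $\det(A - I) = 1$ and $\det(A + I) = -1$, so all of $\Z^3$ is killed. Thus the group of $P$ has order two, and $P$ is topologically isotopic to $P_+$ by Theorem \ref{thm:top}.

The first homology of the double branched cover of $S$ is the cokernel of $A + I$, which is trivial. The Euler characteristic of the cover is $2$, so it is a homology sphere. Theorem \ref{thm:deg} and Proposition \ref{prop:three} now give
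$$|\deg P| = |\deg S| = |\deg M_3| = 3,$$
whereas $|\deg P_+| = 1$. So $P$ is not smoothly isotopic to $P_+$. Its normal Euler number distinguishes it from $P_-$.
\end{proof}

\begin{cor}
The least number of critical points on an exotic projective plane in $\R^4$ is five or seven. The least number of critical points on a $2$-knot $S$ for which $S \# P_+$ is exotic is exactly six.
\end{cor}

\begin{proof}
The first statement combines Theorem \ref{thm:main} with Corollary \ref{cor:lower}. For the second, $S_3$ has six critical points. A sphere with fewer has at most four, and so is unknotted by Theorem \ref{thm:few}.
\end{proof}

\end{document}
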